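\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Arithmetic rigidity of matrix algebras]{Arithmetic rigidity of coronas and ultraproducts of matrix algebras}
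\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that an isomorphism between operator norm ultraproducts of matrix algebras preserves every relation between ranks that belongs to the polynomial hierarchy. This solves the isomorphism problem for the coronas of $\bigoplus_{n\in X}M_n$ when the sets $X$ belong to this hierarchy. For arbitrary sets the answer is known to depend on set theory. It also gives a sentence in the language of C*-algebras that holds in $M_n$ exactly when $n$ is prime. Finally, we show that the first-order theories of the tensor powers of $M_n$ asymptotically carry the same information as the second-order theory of a set with $n$ elements.
\end{abstract}

\maketitle

For an infinite set $X$ of positive integers let
\[
\textstyle C_X=\prod_{n\in X}M_n\big/\bigoplus_{n\in X}M_n .
\]
This paper is about the problem of deciding when two such coronas, or two operator norm ultraproducts of matrix algebras, are isomorphic. K-theory detects the residues of the dimensions modulo each fixed integer. The tracial quotient does not change when the dimensions are multiplied by $1+o(1)$. We show that the algebras remember much more than these two invariants do.

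Below, $\PH$ is the polynomial hierarchy, with integers written in binary. It contains all sets decidable in polynomial time, such as the primes, the squares and the factorials. All ultraproducts of algebras are taken in the operator norm unless we say otherwise.

\begin{thm}\label{T0}
The following hold in ZFC.
\begin{enumerate}
\item\label{T0.1} If $X$ and $Y$ are infinite sets in $\PH$, then $C_X\cong C_Y$ if and only if $X\triangle Y$ is finite.
\item\label{T0.2} For every $X\in\PH$, some sentence in the language of C*-algebras has value $0$ in $M_n$ when $n\in X$ and value $1$ when $n\notin X$.
\item\label{T0.3} There are $2^{\aleph_0}$ pairwise elementarily inequivalent ultraproducts of matrix algebras whose dimensions are divisible by all positive integers and whose tracial quotients are isomorphic.
\item\label{T0.4} Let $\cU$ and $\cV$ be ultrafilters on the positive integers. Then $\prod_{\cU}M_n^{\otimes c}$ and $\prod_{\cV}M_n^{\otimes c}$ are elementarily equivalent for all $c\geq1$ if and only if $\cU$ and $\cV$ contain the same second-order spectra.
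\end{enumerate}
\end{thm}

\begin{proof}
Part \eqref{T0.1} follows from Corollary~\ref{C.corona}, part \eqref{T0.2} is Corollary~\ref{C.sentence}, and part \eqref{T0.3} is Corollary~\ref{C.many}. The two implications of \eqref{T0.4} are Corollary~\ref{C.powers} and Corollary~\ref{C.converse}.
\end{proof}

Some restriction on the sets in \eqref{T0.1} is necessary. Ghasemi proved that the equivalence consistently holds for all $X$ and $Y$ (\cite{Gh1}, see also \cite{MV}). He also proved that the Continuum Hypothesis gives an infinite set $Z$ such that $C_X\cong C_Y$ for all infinite $X,Y\subseteq Z$ (\cite{Gh2}).

The tensor powers in \eqref{T0.4} absorb a polynomial gap between our lower and upper bounds. We have not closed this gap, so we do not obtain a complete invariant for the theory of a single ultraproduct.

\subsection*{Organization of the paper}
The two theorems behind Theorem~\ref{T0} are stated in \S\ref{S.Intro}. Their consequences are drawn in \S\ref{S.App}, and they are proved in \S\ref{S.Proofs}. An upper bound on what a matrix algebra can remember is given in \S\ref{S.Limiting}, and \S\ref{S.Concluding} contains questions.

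\section{Introduction}\label{S.Intro}

We have $0\in\bbN$, and ultrafilters may live on arbitrary index sets. A set, relation or function in an ultrapower is \emph{internal} if it is an ultraproduct of sets, relations or functions. For $P\subseteq\bbN^r$ we write $P^{\cU}$ for its ultrapower. By \L o\'s's theorem, induction on $\bbN^{\cU}$ is valid for internal sets. An ultraproduct $\nu$ of finitely supported $\bbN$-valued functions has a sum $\sum\nu\in\bbN^{\cU}$, computed coordinatewise.

A \emph{matrix ultraproduct} is a C*-algebra $M=\prod_{\cU}M_{n_i}$. Its \emph{dimension} is the element $n=(n_i)$ of $\bbN^{\cU}$. A projection $p\in M_r(M)$ lifts to a family of projections, whose ranks define $\rk p\in\bbN^{\cU}$. Two projections are Murray--von Neumann equivalent if and only if they have the same rank. The set of all ranks is
\[
D(M)=\{k\in\bbN^{\cU}: k\leq rn\text{ for some }r\in\bbN\}.
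\]
Let $M'$ be another matrix ultraproduct, associated with an ultrafilter $\cV$. A *-isomorphism $\Phi\colon M\to M'$ induces an additive bijection
\[
\Phi_*\colon D(M)\to D(M').
\]
This map preserves the order, fixes $\bbN$, and sends the dimension of $M$ to the dimension of $M'$.

\begin{theorem}\label{T1}
Let $\Phi\colon M\to M'$ be an isomorphism of matrix ultraproducts, and let $P\subseteq\bbN^r$ belong to $\PH$. For all $k_1,\dots,k_r$ in $D(M)$,
\[
(k_1,\dots,k_r)\in P^{\cU}\quad\Longleftrightarrow\quad(\Phi_*k_1,\dots,\Phi_*k_r)\in P^{\cV}.
\]
In particular, $\Phi_*(kl)=\Phi_*(k)\Phi_*(l)$ whenever $k$, $l$ and $kl$ belong to $D(M)$.
\end{theorem}

More is preserved for ranks that are small compared with the dimension.

\begin{definition}
Let $\psi$ be a second-order sentence with no nonlogical symbols. The set of all $k\geq1$ such that $\psi$ holds in a set with $k$ elements is called a \emph{second-order spectrum}. It has \emph{arity at most $c$} if all relation variables of $\psi$ do.
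\end{definition}

\begin{theorem}\label{T2}
Let $\Phi\colon M\to M'$ be an isomorphism of matrix ultraproducts, let $c\geq1$, and let $X$ be a second-order spectrum of arity at most $c$. If $k\geq1$ and $k^{c+3}\in D(M)$, then $k\in X^{\cU}$ if and only if $\Phi_*k\in X^{\cV}$.
\end{theorem}

Both theorems will be proved in \S\ref{S.final}. We need one result from descriptive complexity, due to Fagin and Stockmeyer (\cite{St}, see also \cite[Chapter~7]{Im}). A set of nonempty words over a finite alphabet is in $\PH$ if and only if it is defined by a second-order sentence. Here a word is regarded as the ordered set of its positions, with a unary predicate for each letter. Since an order can be quantified, second-order spectra are exactly the sets whose \emph{unary} encodings are in $\PH$.

The dependence of the theory of $M_n$ on $n$ was considered in \cite{FHS} for the trace norm, and in \cite{Gh2} and \cite{Ha} for the operator norm. For rigidity of trace norm reduced products see \cite{DT}. The closest result to ours in spirit is that of Alekseev and Thom (\cite{AT}), who used expanders to distinguish metric ultraproducts of symmetric groups. The trace norm and the Hamming metric cannot tell $n$ from $n+o(n)$, while Theorem~\ref{T1} concerns exact ranks.

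We count multiplicities in approximate representations by means of Kazhdan projections. This method goes back to Wassermann (\cite{Wa}), and it was applied to coronas in \cite{Fa1}, \cite{FS} and \cite{Fa2}. In particular, the spectral gap argument of \S\ref{S.mult} and the use of $|T|$ in Lemma~\ref{L.size} follow \cite[\S5]{Fa2}. Elementary matrices over a ring generated by a few matrices were used by Kassabov (\cite{Ka}) to obtain a spectral gap that is uniform in the dimension.

We combine these tools with a C*-algebra $A$ that is generated by a Kazhdan group and is isomorphic to the direct sum of $\bbC$ and finitely many copies of $M_8(A)$. The isomorphism is a matrix recursion of the kind familiar from self-similar groups (\cite{Ne}). It turns a single unitary equivalence into exact equations between multiplicities at all levels of a tower of nonstandard height.

\section{Applications}\label{S.App}

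\subsection{Coronas}

\begin{corollary}\label{C.corona}
If $X\in\PH$ and $C_X\cong C_Y$, then $Y\setminus X$ is finite.
\end{corollary}

\begin{proof}
Averaging over the unitary group shows that the distance from $x\in M_n$ to the scalars is at most $\sup_u\|[x,u]\|$. Hence the center of $C_X$ is $\ell_\infty(X)/c_0(X)$. Its maximal ideals correspond to the nonprincipal ultrafilters $\cU$ on $X$. The quotient of $C_X$ by the closed ideal generated by such a maximal ideal is $\prod_{\cU}M_n$.

Suppose that $Y\setminus X$ is infinite, and let $\cV$ be a nonprincipal ultrafilter on $Y$ that contains it. An isomorphism of the coronas induces an isomorphism $\prod_{\cU}M_n\cong\prod_{\cV}M_n$ for some $\cU$ on $X$. The first dimension belongs to $X^{\cU}$ and the second does not belong to $X^{\cV}$. This contradicts Theorem~\ref{T1}.
\end{proof}

\subsection{Theories of matrix algebras}
We write $\equiv$ for elementary equivalence in the logic of metric structures. By the Keisler--Shelah theorem (\cite[Theorem~5.7]{BBHU}), elementarily equivalent structures have isomorphic ultrapowers. An ultrapower of $\prod_{\cU}M_{n_i}$ is the matrix ultraproduct associated with a product ultrafilter. Its dimension belongs to the ultrapower of a set $X\subseteq\bbN$ exactly when $(n_i)\in X^{\cU}$. Theorem~\ref{T1} therefore has the following consequence.

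\begin{corollary}\label{C.ee}
If $\prod_{\cU}M_{k_i}\equiv\prod_{\cV}M_{l_i}$ and $X\in\PH$, then $(k_i)\in X^{\cU}$ if and only if $(l_i)\in X^{\cV}$. \qed
\end{corollary}

\begin{corollary}\label{C.sentence}
For every $X\in\PH$ there is a sentence $\varphi$ such that $\varphi^{M_n}=0$ for $n\in X$ and $\varphi^{M_n}=1$ for $n\notin X$.
\end{corollary}

\begin{proof}
In the compact space of complete theories of C*-algebras, consider the theories of $M_n$ for $n\in X$ and the theories of $M_n$ for $n\notin X$. By \L o\'s's theorem and Corollary~\ref{C.ee}, these two sets have disjoint closures. Sentences are uniformly dense in the continuous functions on this space. Hence some sentence is less than $1/3$ on the first set and greater than $2/3$ on the second. Compose it with a continuous function that is $0$ below $1/3$ and $1$ above $2/3$.
\end{proof}

\begin{corollary}\label{C.many}
Fix a nonprincipal ultrafilter $\cU$ on the positive integers. For $x\subseteq\bbN$ let
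\[
\textstyle k^x_n=(n!)^4+n!\sum_{j\in x,\,j<n}2^j .
\]
The algebras $\prod_{\cU}M_{k^x_n}$ are pairwise elementarily inequivalent. Their dimensions are divisible by all positive integers, and their tracial quotients are isomorphic.
\end{corollary}

\begin{proof}
An integer has at most one representation as $(n!)^4+n!\,b$ with $n\geq1$ and $0\leq b<2^n$, and it can be found in polynomial time. So the set $X_j$ of integers that have such a representation, with the $j$th binary digit of $b$ equal to $1$, is in $\PH$. For $n>j$ we have $k_n^x\in X_j$ if and only if $j\in x$, and Corollary~\ref{C.ee} applies.

Clearly $n!$ divides $k_n^x$. Since $k_n^x/(n!)^4\to1$, the corner embeddings of $M_{(n!)^4}$ into $M_{k_n^x}$ induce an isomorphism of the tracial ultraproducts.
\end{proof}

\subsection{Tensor powers}

\begin{corollary}\label{C.powers}
Let $c\geq1$ and $e=c+3$. If $\prod_{\cU}M_n^{\otimes e}\equiv\prod_{\cV}M_n^{\otimes e}$, then $\cU$ and $\cV$ contain the same second-order spectra of arity at most $c$.
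\end{corollary}

\begin{proof}
Let $\Phi$ be an isomorphism between ultrapowers of the two algebras. Their dimensions are $k^e$ and $l^e$, where $k$ and $l$ are represented by the coordinate $n$. By Theorem~\ref{T1} we have $(\Phi_*k)^e=\Phi_*(k^e)=l^e$. Hence $\Phi_*k=l$, and Theorem~\ref{T2} applies.
\end{proof}

\section{Proofs}\label{S.Proofs}

\subsection{A self-similar algebra}
Fix $c\geq1$ and let $\Sigma=\{0,1\}^c$. We write $\Sigma^*$ for the set of finite words $w=w_0\dots w_{L-1}$ over $\Sigma$, and $|w|=L$ for the length. A word $w$ consists of $c$ binary words $w^1,\dots,w^c$ of the same length, called its \emph{tracks}.

For a word $w$ of length $L$ let $V_w=\bbF_2^L$, with the standard basis $e_0,\dots,e_{L-1}$ and the standard bilinear form. Put $e_L=0$, so that $e_0=0$ for the empty word $\emptyset$. Define endomorphisms of $V_w$ by
\[
se_j=e_{j+1},\qquad d_te_j=w^t_j\,e_j\qquad(j<L,\ 1\leq t\leq c).
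\]
We regard $s$ and $d_t$ as elements of $\prod_w\operatorname{End}(V_w)$. Let $R$ be the ring generated by
\[
R_0=\{1,s,s^{T},d_1,\dots,d_c\},
\]
where $T$ denotes the transpose. This ring is closed under transposition.

Let $H_w=\ell_2(V_w^3)$, a space of dimension $8^{|w|}$. The group $\EL_3(R)$ generated by the elementary matrices acts on $V_w^3$, and hence on $H_w$ by permutations of the basis. For $a\neq b$ in $\{1,2,3\}$ and $\alpha\in R$, the elementary matrix $E_{ab}(\alpha)$ adds $\alpha x_b$ to the coordinate $x_a$ of $x=(x_1,x_2,x_3)$. For $\xi\in R^3$ define unitaries by
\[
X(\xi)\delta_x=\delta_{x+\xi e_0},\qquad Z(\xi)\delta_x=(-1)^{(\xi e_0)\cdot x}\delta_x .
\]
We write $X_a$ and $Z_a$ for these when $\xi$ is the $a$th standard basis vector. Thus $X_a$ flips the bit $x_a(0)$, and $Z_a$ multiplies by $(-1)^{x_a(0)}$. On $H_\emptyset=\bbC$ all of these unitaries are equal to $1$.

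Let $S$ be the finite subset of $\prod_w\cB(H_w)$ that consists of all $X_a$, all $Z_a$, and all $E_{ab}(\alpha)$ with $\alpha\in R_0$. Let $G$ be the group, and $A=A_c$ the C*-algebra, generated by $S$. Write $\rho_w$ for the representation of $A$ on $H_w$.

\begin{lemma}\label{L.T}
The group $G$ has property (T). Hence there is $\kappa>0$ such that, for every unitary representation $\pi$ of $G$, the spectrum of
\[
\textstyle\sum_{g\in S}(1-\pi(g))^*(1-\pi(g))
\]
is included in $\{0\}\cup[\kappa,\infty)$.
\end{lemma}

\begin{proof}
We use two facts about a finitely generated unital ring $R$. The group $\EL_3(R)$ has property (T) (\cite[Theorem~1.1]{EJ}), and the pair $(R^2\rtimes\EL_2(R),R^2)$ has relative property (T) (\cite{Ka}).

The commutator relations between elementary matrices show that $G$ includes $\EL_3(R)$. For $g\in\EL_3(R)$ we have
\[
gX(\xi)g^{-1}=X(g\xi),\qquad gZ(\xi)g^{-1}=Z((g^T)^{-1}\xi).
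\]
It follows that $G$ contains all $X(\xi)$ and all $Z(\xi)$.

For $\alpha\in R$ let $\chi(\alpha)$ act on $H_w$ as the scalar $(-1)^{e_0\cdot\alpha e_0}$. Then $\chi$ is a homomorphism from $(R,+)$ into the central unitaries, and the commutator of $X(\xi)$ and $Z(\eta)$ is $\chi(\sum_a\eta_a^T\xi_a)$. Therefore every element of $G$ has the form
\[
\chi(\alpha)X(\xi)Z(\eta)g,\qquad g\in\EL_3(R).
\]
Moreover, $\chi(\alpha)$ is the commutator of $X(\alpha,0,0)$ and $Z_1$.

Consider the following subgroups of $G$: the group $\EL_3(R)$, and the images under $X$ and $Z$ of the three coordinate planes of $R^3$. By the above, every element of $G$ is a product of at most nine elements of these subgroups. By the two quoted facts, there is $\delta>0$ such that a unit vector moved by at most $\delta$ by each element of $S$ is moved by at most $1/10$ by each element of these subgroups. (For $Z$, compose with the automorphism $g\mapsto(g^T)^{-1}$.) The orbit of such a vector lies within distance $9/10$ of it. The element of least norm in the closed convex hull of the orbit is a nonzero invariant vector.

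This proves property (T). The spectral gap is a standard reformulation (see \cite{BHV}).
\end{proof}

For $\sigma\in\Sigma$ we identify $H_{\sigma w}$ with $\bbC^8\otimes H_w$, where the first factor carries the three bits at position $0$.

\begin{lemma}\label{L.self}
For every $\sigma\in\Sigma$ the following hold.
\begin{enumerate}
\item There is a surjective *-homomorphism $\theta_\sigma\colon A\to M_8\otimes A$ such that $\rho_{\sigma w}=(\id\otimes\rho_w)\circ\theta_\sigma$ for all $w$.
\item There is $z_\sigma\in A$ such that $\rho_w(z_\sigma)=1$ if $w$ begins with $\sigma$, and $\rho_w(z_\sigma)=0$ otherwise.
\end{enumerate}
The representations $\rho_w$ are irreducible and pairwise inequivalent.
\end{lemma}

\begin{proof}
The formula in (1) defines a *-homomorphism $\theta_\sigma$ from $A$ into $M_8\otimes\prod_w\cB(H_w)$. Let $\hat X_a$, $\hat Z_a$ and $\hat E_{ab}$ be the matrices in $M_8$ by which $X_a$, $Z_a$ and $E_{ab}(1)$ act for a word of length one. Then
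\begin{align*}
\theta_\sigma(X_a)&=\hat X_a\otimes1,\\
\theta_\sigma(Z_a)&=\hat Z_a\otimes1,\\
\theta_\sigma(E_{ab}(1))&=\hat E_{ab}\otimes E_{ab}(1),\\
\theta_\sigma(E_{ab}(d_t))&=\hat E_{ab}^{\,\sigma_t}\otimes E_{ab}(d_t),\\
\theta_\sigma(E_{ab}(s))&=\tfrac12(1+\hat Z_b)\otimes E_{ab}(s)+\tfrac12(1-\hat Z_b)\otimes E_{ab}(s)X_a,\\
\theta_\sigma(E_{ab}(s^T))&=1\otimes\tfrac12E_{ab}(s^T)(1+Z_b)+\hat X_a\otimes\tfrac12E_{ab}(s^T)(1-Z_b).
\end{align*}
The fifth line says that $E_{ab}(s)$ acts as before on the positions of $w$, and also adds $x_b(0)$ to $x_a(1)$. The sixth says that $E_{ab}(s^T)$ acts as before, and also adds $x_b(1)$ to $x_a(0)$. Both lines are correct for $w=\emptyset$ as well, because there $X_a=Z_b=1$.

So $\theta_\sigma$ maps into $M_8\otimes A$. By the first two lines its range includes $M_8\otimes1$. The range is therefore $M_8\otimes B$, where $B$ is the C*-algebra generated by the entries of the displayed matrices. The last four lines show that $B$ contains $E_{ab}(\alpha)$ for all $\alpha\in R_0$, as well as $E_{ab}(s)X_a$ and $E_{ab}(s^T)Z_b$. Hence $B=A$.

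For (2), note that $(X_1Z_1)^2$ is $1$ on $H_\emptyset$ and $-1$ on every other $H_w$. The element $y_t=(E_{12}(d_t)Z_1)^2$ acts on $H_{\sigma w}$ as $Z_2^{\sigma_t}$, and so $(X_2y_t)^2$ acts there as the scalar $(-1)^{\sigma_t}$. Each $z_\sigma$ is a polynomial in these $c+1$ central symmetries.

The last assertion follows from (1) and (2) by induction on the length.
\end{proof}

\subsection{Multiplicities}\label{S.mult}
Fix an ultrafilter $\cU$. From now on a \emph{word} is an element of $(\Sigma^*)^{\cU}$, so its length belongs to $\bbN^{\cU}$. A \emph{representation} is a unital *-homomorphism
\[
\textstyle u\colon A\to\prod_{\cU}\cB(K_i),
\]
where the $K_i$ are finite-dimensional Hilbert spaces. We do not assume that $u$ lifts to representations on the $K_i$. We write $\dim u=(\dim K_i)\in\bbN^{\cU}$. Two representations are \emph{equivalent} if they are conjugate by an ultraproduct of unitaries.

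For $\sigma\in\Sigma$ let
\[
I_\sigma u=(\id\otimes u)\circ\theta_\sigma .
\]
A word $w=(w(i))$ gives a representation $\rho_w$, the ultraproduct of the $\rho_{w(i)}$. More generally, a \emph{weight} $\nu$ is an ultraproduct of finitely supported functions $\nu_i\colon\Sigma^*\to\bbN$. We let $\rho_\nu$ be the ultraproduct of the direct sums in which each $\rho_v$ occurs $\nu_i(v)$ times.

Let $v$ and $u$ be representations on $(H_i)$ and $(K_i)$. Consider the Hilbert space ultraproduct $\mathcal H$ of the spaces $\HS(H_i,K_i)$, each with the unnormalized Hilbert--Schmidt norm $\|\cdot\|_2$. The C*-algebra $\prod_{\cU}\cB(\HS(H_i,K_i))$ acts faithfully on $\mathcal H$. The formula $\pi(g)T=u(g)Tv(g)^*$ defines a unitary representation of $G$ in this algebra, and its space of invariant vectors is
\[
\Hom(v,u)=\{T\in\mathcal H: u(x)T=Tv(x)\text{ for all }x\in A\}.
\]
By Lemma~\ref{L.T} and continuous functional calculus, the projection onto $\Hom(v,u)$ belongs to the same algebra. We denote its rank by
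\[
\langle v,u\rangle\in\bbN^{\cU}.
\]
This number depends only on the equivalence classes of $v$ and $u$, and it is additive in each variable. It is symmetric, as the map $T\mapsto T^*$ shows.

It can be computed as follows. For $g\in S$ lift $u(g)$ and $v(g)$ to families of unitaries $u_i(g)$ and $v_i(g)$, and let
\[
\pi_i(g)T=u_i(g)Tv_i(g)^*,\qquad\Delta_i=\textstyle\sum_{g\in S}(1-\pi_i(g))^*(1-\pi_i(g)).
\]
By Lemma~\ref{L.T}, for $\cU$-many $i$ the operator $\Delta_i$ has no eigenvalues in $[\kappa/4,3\kappa/4]$. Hence $\langle v,u\rangle$ is represented by the number of eigenvalues of $\Delta_i$ below $\kappa/2$, counted with multiplicity. For $\rho_w$ and $\rho_\nu$ we always use the lifts that define them.

The \emph{multiplicity function} of $u$ is $m_u(w)=\langle\rho_w,u\rangle$. The computation above shows that $m_u$ is internal. If $u=\rho_\nu$, then each $\pi_i$ is a genuine representation of $G$, so the eigenvalues that are counted are zero. By Schur's lemma,
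\begin{equation}\label{E.schur}
m_{\rho_\nu}=\nu .
\end{equation}

\begin{lemma}\label{L.size}
Suppose that $m_u(w)\neq0$, and write $8^{|w|}=(N_i)$. Then $8^{|w|}\leq2\dim u$. Moreover, there are contractions $J_i$ such that $(N_i^{-1/2}J_i)$ is a unit vector in $\Hom(\rho_w,u)$.
\end{lemma}

\begin{proof}
Choose $T=(T_i)$ in $\Hom(\rho_w,u)$ with $\|T_i\|_2=1$. For $g\in S$ let $T_i'=u_i(g)T_i\rho_{w(i)}(g)^*$. Then $|T_i'|=\rho_{w(i)}(g)|T_i|\rho_{w(i)}(g)^*$. The Powers--St\o rmer inequality $\|a-b\|_2^2\leq\|a^2-b^2\|_1$ for positive matrices (\cite[Lemma~4.1]{PS}) gives
\[
\bigl\||T_i'|-|T_i|\bigr\|_2^2\leq\|T_i'^*T_i'-T_i^*T_i\|_1\leq2\|T_i'-T_i\|_2 .
\]
Thus $(|T_i|)$ is a unit vector in $\Hom(\rho_w,\rho_w)$. By \eqref{E.schur} this space is spanned by the unit vector $(N_i^{-1/2}1)$. The inner product of the two vectors is nonnegative, so they are equal. Since $T_i$ has rank at most $\dim K_i$, the Cauchy--Schwarz inequality gives
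\[
1=\lim_{\cU}N_i^{-1/2}\Tr|T_i|\leq\lim_{\cU}(\dim K_i/N_i)^{1/2}.
\]
This proves the first assertion. If $T_i=J_i|T_i|$ is the polar decomposition, then $T=(N_i^{-1/2}J_i)$.
\end{proof}

\begin{lemma}\label{L.mult}
For every representation $u$ the function $m_u$ is a weight, and the following hold.
\begin{enumerate}
\item\label{mult.1} $\langle\rho_\nu,u\rangle=\sum_w\nu(w)m_u(w)$ for every weight $\nu$.
\item\label{mult.2} $m_{I_\sigma u}(\sigma w)=m_u(w)$ for all $w$, and $m_{I_\sigma u}$ vanishes on words that do not begin with $\sigma$. In particular, $\sum m_{I_\sigma u}=\sum m_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The internal function $m_u$ vanishes when $8^{|w|}>2\dim u$. By \L o\'s's theorem it is a weight.

For \eqref{mult.1}, the operator $\Delta_i$ associated with $\rho_\nu$ and $u$ is the direct sum of the corresponding operators for the irreducible summands. Now count eigenvalues.

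For \eqref{mult.2}, note that $\rho_{\sigma w}=I_\sigma\rho_w$. Since $\theta_\sigma$ is surjective, a vector $T$ belongs to $\Hom(\rho_{\sigma w},I_\sigma u)$ if and only if
\[
(\id\otimes u)(x)\,T=T\,(\id\otimes\rho_w)(x)\quad\text{for all }x\in M_8\otimes A .
\]
Taking $x\in M_8\otimes1$ and then $x\in1\otimes A$, we see that this holds exactly when $T=1\otimes T_0$ with $T_0\in\Hom(\rho_w,u)$. The map $T_0\mapsto8^{-1/2}\,1\otimes T_0$ is an ultraproduct of isometries. So the projections onto the two spaces have the same rank.

If $y$ does not begin with $\sigma$, then $\rho_y(z_\sigma)=0$ and $(I_\sigma u)(z_\sigma)=1$. Hence $\Hom(\rho_y,I_\sigma u)=0$.
\end{proof}

\subsection{Transport of internal functions}
For the remainder of \S\ref{S.Proofs} fix an isomorphism $\Phi\colon M\to M'$ of matrix ultraproducts, associated with $\cU$ and $\cV$. Call a representation $u$ \emph{admissible} if $\dim u\in D(M)$. A word $w$ or a weight $\nu$ is admissible if $\rho_w$ or $\rho_\nu$ is. A set of words is admissible if its indicator function is an admissible weight. We use the same terms for $M'$ and $\cV$.

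An admissible representation can be regarded as a *-homomorphism $A\to M_r(M)$ for some $r\in\bbN$. Conversely, such a *-homomorphism gives an admissible representation once the image of the unit is lifted to a family of projections. Equivalence corresponds to conjugacy by a partial isometry over $M$. Composition with $\Phi$ therefore defines a bijection $u\mapsto\Phi u$ between equivalence classes of admissible representations. It commutes with finite direct sums and with each $I_\sigma$, and $\dim\Phi u=\Phi_*\dim u$.

\begin{lemma}\label{L.transfer}
If $u$ is admissible and $\langle\rho_w,u\rangle\neq0$, then $w$ is admissible and $\langle\Phi\rho_w,\Phi u\rangle\neq0$.
\end{lemma}

\begin{proof}
For a nonzero projection $p\in M_r(M)$, let $\tau_p$ be the limit along $\cU$ of the normalized traces, a state on $pM_r(M)p$. For a projection $q\leq p$ we have
\[
\tau_p(q)=\sup\{a/b: a,b\in\bbN,\ b>0,\ a\rk p\leq b\rk q\}.
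\]
Since $\Phi_*$ is an additive order isomorphism, $\tau_{\Phi(p)}\circ\Phi$ and $\tau_p$ agree on projections. Rounding eigenvalues shows that projections span a dense subspace of the corner. Hence $\tau_{\Phi(p)}\circ\Phi=\tau_p$.

The word $w$ is admissible by Lemma~\ref{L.size}. Regard $\rho_w$ and $u$ as maps into $M_r(M)$, and let $p=\rho_w(1)$. The same lemma gives $J\in u(1)M_r(M)p$ such that
\[
\tau_p(J^*J)=1,\qquad\tau_p\bigl(|u(x)J-J\rho_w(x)|^2\bigr)=0\quad(x\in A).
\]
These equations remain true after applying $\Phi$. So a bounded lift of $\Phi(J)$, divided by the square root of the rank of $\Phi(p)$, is a unit vector in $\Hom(\Phi\rho_w,\Phi u)$.
\end{proof}

The next lemma is where self-similarity gives exact information.

\begin{lemma}\label{L.total}
If $\nu$ is an admissible weight, then $\sum m_{\Phi\rho_\nu}=\Phi_*(\sum\nu)$.
\end{lemma}

\begin{proof}
Let $\mu(v)$ be the sum of $\nu(w)$ over all words $w$ that have $v$ as a suffix. We count $\emptyset$ and $w$ itself among the suffixes of $w$. For $\sigma\in\Sigma$ let $\mu_\sigma(v)=\mu(\sigma v)$. These functions are weights, and
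\[
\textstyle\mu=\nu+\sum_\sigma\mu_\sigma,\qquad\mu(\emptyset)=\sum\nu .
\]
Summing a geometric series gives $\dim\rho_\mu\leq\frac87\dim\rho_\nu$. So $\mu$ and all $\mu_\sigma$ are admissible.

Let $k=\sum\nu$, and let $k\rho_\emptyset$ be the scalar representation $x\mapsto\rho_\emptyset(x)1$ of dimension $k$. We decompose $\rho_\mu$ in two ways, first by the displayed equation and then according to the first letters of words. This gives an equivalence
\[
\textstyle\rho_\nu\oplus\bigoplus_\sigma\rho_{\mu_\sigma}\ \cong\ k\rho_\emptyset\oplus\bigoplus_\sigma I_\sigma\rho_{\mu_\sigma}.
\]
Both sides are finite direct sums of admissible representations. Writing $u_\sigma=\Phi\rho_{\mu_\sigma}$ and applying $\Phi$, we obtain
\[
\textstyle\Phi\rho_\nu\oplus\bigoplus_\sigma u_\sigma\ \cong\ (\Phi_*k)\rho_\emptyset\oplus\bigoplus_\sigma I_\sigma u_\sigma .
\]
Take the sum of the multiplicity function of each side. By Lemma~\ref{L.mult}\eqref{mult.2}, the contributions of $u_\sigma$ and $I_\sigma u_\sigma$ are equal elements of $\bbN^{\cV}$, and they cancel. By \eqref{E.schur}, what remains is $\sum m_{\Phi\rho_\nu}=\Phi_*k$.
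\end{proof}

\begin{prop}\label{P.transport}
For each $c\geq1$ there is a bijection $f$ from the words over $\{0,1\}^c$ admissible for $M$ onto those admissible for $M'$, with the following properties.
\begin{enumerate}
\item\label{tr.1} $f(\emptyset)=\emptyset$, $f(\sigma w)=\sigma f(w)$, and $8^{|f(w)|}\leq2\Phi_*(8^{|w|})$.
\item\label{tr.2} For every admissible weight $\nu$ there is a weight $\nu'$, supported on admissible words, such that $\nu'(f(w))=\Phi_*(\nu(w))$ for all admissible $w$, and $\sum\nu'=\Phi_*(\sum\nu)$. In particular, $f$ maps admissible sets to internal sets.
\item\label{tr.3} $f(w)^t=f(w^t)$ for $1\leq t\leq c$, where on the right $f$ is the bijection for binary words.
\end{enumerate}
The map $f^{-1}$ has the same properties with respect to $\Phi^{-1}$.
\end{prop}

\begin{proof}Let $w$ be admissible. By Lemma~\ref{L.total} we have $\sum m_{\Phi\rho_w}=1$. So $m_{\Phi\rho_w}$ is the indicator function of a single word, and we call this word $f(w)$. Lemma~\ref{L.size} shows that $f(w)$ is admissible and gives the inequality in \eqref{tr.1}. Clearly $f(\emptyset)=\emptyset$. Since $\Phi\rho_{\sigma w}\cong I_\sigma\Phi\rho_w$, Lemma~\ref{L.mult}\eqref{mult.2} gives $f(\sigma w)=\sigma f(w)$.

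Let $f'$ be the map obtained from $\Phi^{-1}$ in the same way. We claim that, for every admissible weight $\nu$ and every word $y$,
\begin{equation}\label{E.support}
m_{\Phi\rho_\nu}(y)\neq0\quad\Longrightarrow\quad y\text{ is admissible and }\nu(f'(y))\neq0 .
\end{equation}
Indeed, Lemma~\ref{L.transfer} applied to $\Phi^{-1}$ shows that $y$ is admissible and that $\langle\Phi^{-1}\rho_y,\rho_\nu\rangle\neq0$. By symmetry and Lemma~\ref{L.mult}\eqref{mult.1}, this number is $\nu(f'(y))$.

Taking $\nu$ to be the indicator function of $w$ and $y=f(w)$, we get $f'(f(w))=w$. By symmetry, $f$ is a bijection with inverse $f'$.

For \eqref{tr.2} let $\nu'=m_{\Phi\rho_\nu}$. It is supported on admissible words by \eqref{E.support}, and its sum is given by Lemma~\ref{L.total}. Fix an admissible $w$ and write $\nu=\nu_0+\nu_1$, where $\nu_0$ vanishes off $w$ and $\nu_1(w)=0$. By \eqref{E.support}, the function $m_{\Phi\rho_{\nu_1}}$ vanishes at $f(w)$, and $m_{\Phi\rho_{\nu_0}}$ vanishes off $f(w)$. Therefore
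\[
\textstyle\nu'(f(w))=\sum m_{\Phi\rho_{\nu_0}}=\Phi_*(\nu(w)).
\]

For \eqref{tr.3}, there is a *-homomorphism $\iota_t\colon A_1\to A_c$ such that $\rho_v\circ\iota_t=\rho_{v^t}$ for all $v\in\Sigma^*$. It sends $E_{ab}(d_1)$ to $E_{ab}(d_t)$, and every other generator to the generator of the same name. Composing with $\iota_t$ shows that a nonzero vector in $\Hom(\rho_{f(w)},\Phi\rho_w)$ also belongs to $\Hom(\rho_{f(w)^t},\Phi\rho_{w^t})$. By the definition of $f(w^t)$, this forces $f(w)^t=f(w^t)$.
\end{proof}

\subsection{Digits and second-order sentences}\label{S.final}
The remaining arguments use only Proposition~\ref{P.transport}. We write $0^j$ and $1^j$ for the constant binary words of length $j$.

\begin{lemma}\label{L.positions}
There is an order isomorphism
\[
h\colon\{j\in\bbN^{\cU}:8^j\in D(M)\}\to\{j\in\bbN^{\cV}:8^j\in D(M')\}
\]
such that $|f(w)|=h(|w|)$ for every admissible binary word $w$, and
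\[
f(1^{L-j}0^j)=1^{h(L)-h(j)}0^{h(j)}
\]
for all $j\leq L$ in the domain of $h$.
\end{lemma}

\begin{proof}
Let $w$ be admissible. The set of its suffixes is admissible, so its image under $f$ is internal. This image contains $f(w)$, and by Proposition~\ref{P.transport}\eqref{tr.1} it is closed under deleting the first letter. By internal induction it contains all suffixes of $f(w)$. The same argument applies to $f^{-1}$. Hence $f$ maps the suffixes of $w$ onto the suffixes of $f(w)$. It also preserves first letters.

It follows that every nonempty suffix of $f(0^j)$ begins with $0$. So $f(0^j)=0^{h(j)}$ for some $h(j)$. The map $h$ is increasing because $f$ preserves suffixes, and it is onto by the same argument for $f^{-1}$.

Apply Proposition~\ref{P.transport}\eqref{tr.3} to the word with the two tracks $w$ and $0^{|w|}$. The two tracks of its image have the same length, so $|f(w)|=h(|w|)$.

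Finally, $f(1^{L-j}0^j)$ has length $h(L)$ and has $0^{h(j)}$ as a suffix. All of its longer suffixes begin with $1$.
\end{proof}

The domain and the range of $h$ are initial segments closed under successor. Hence $h(0)=0$ and $h(j+1)=h(j)+1$.

\begin{lemma}\label{L.digits}
Let $k\in D(M)$. For $j$ in the domain of $h$, the coefficient of $16^j$ in the base $16$ expansion of $k$ equals the coefficient of $16^{h(j)}$ in the expansion of $\Phi_*k$. All other digits of $\Phi_*k$ are zero.
\end{lemma}

\begin{proof}
Let $k_j=\lfloor k/16^j\rfloor$. Define a weight by $\nu(0^j)=k_j$, and let it vanish on the other binary words. It is admissible, because $\sum_j8^jk_j\leq2k$. Let $\nu'$ be given by Proposition~\ref{P.transport}\eqref{tr.2}, and put $l_j=\nu'(0^j)$ for $j\in\bbN^{\cV}$.

The function $j\mapsto l_j$ is internal. It vanishes outside the range of $h$, and $l_{h(j)}=\Phi_*k_j$. The digit $k_j-16k_{j+1}$ is a standard integer, so it is fixed by $\Phi_*$. Since $\Phi_*$ is additive,
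\[
l_{h(j)}-16\,l_{h(j)+1}=k_j-16k_{j+1}.
\]
For $j$ outside the range of $h$ we have $l_j=l_{j+1}=0$. Thus $0\leq l_j-16l_{j+1}<16$ for all $j\in\bbN^{\cV}$. By internal induction $l_j=\lfloor l_0/16^j\rfloor$ for all $j$. Since $l_0=\Phi_*k$, the conclusion follows.
\end{proof}

We shall use the following form of \L o\'s's theorem. A second-order sentence holds in $\cU$-many members of a family of finite structures if and only if it holds in their ultraproduct when the relation variables range over \emph{internal} relations. Consequently, consider an isomorphism between two such ultraproducts which, together with its inverse, sends internal relations of arity at most $c$ to internal relations. It preserves all second-order sentences of arity at most $c$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Write an $r$-tuple of integers below $16^L$ as a word of length $L$ over $\{0,\dots,15\}^r$, allowing leading zeros. The words that represent elements of $P$ form a language in $\PH$. By the Fagin--Stockmeyer theorem, this language is defined by a second-order sentence $\psi$.

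Let $L\geq1$ be least such that $k_1,\dots,k_r<16^L$. Then $16^L\in D(M)$. Put $L'=h(L)$. By Lemma~\ref{L.digits} we have $\Phi_*(16^L)=16^{L'}$. Hence $16^{L'}\in D(M')$, and all of $\Phi_*k_1,\dots,\Phi_*k_r$ are below $16^{L'}$. The same lemma shows that $h\colon[0,L)\to[0,L')$ is an isomorphism between the word structures of the two tuples.

It remains to check that $h$ and $h^{-1}$ preserve internal relations. Let $Y\subseteq[0,L)^c$ be internal. Encode $(j_1,\dots,j_c)\in Y$ by the word over $\{0,1\}^c$ whose $t$th track is $1^{L-j_t}0^{j_t}$. The set of these words is admissible, since $L^c8^L$ is at most a standard multiple of $16^L$. Its image under $f$ is therefore internal. By Proposition~\ref{P.transport}\eqref{tr.3} and Lemma~\ref{L.positions}, this image is the set of words of length $L'$ that encode the elements of $h[Y]$. So $h[Y]$ is internal.

Since $16^{L'}\in D(M')$, the same argument applies to $h^{-1}$. Thus $\psi$ has the same truth value for the two tuples.
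\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $l=\Phi_*k$. By Theorem~\ref{T1} we have $\Phi_*(k^3)=l^3$ and $l^{c+3}\in D(M')$. Let $L$ be least such that $k\leq2^L$. Then $8^L\leq8k^3$, and Proposition~\ref{P.transport}\eqref{tr.1} gives $8^{h(L)}\leq16\,l^3$.

Choose an internal set $F$ of $k$ binary words of length $L$. It is admissible. By Proposition~\ref{P.transport}\eqref{tr.2}, its image $F'=f[F]$ is an internal set of $l$ words, and they all have length $h(L)$.

Let $1\leq b\leq c$. An internal subset of $F^b$ is a set of words with $b$ tracks. It is admissible, since $k^b8^L\leq8k^{c+3}$. By Proposition~\ref{P.transport}\eqref{tr.2} and \eqref{tr.3}, its coordinatewise image under $f$ is internal. Likewise $l^b8^{h(L)}\leq16\,l^{c+3}$, so internal subsets of $(F')^b$ have internal preimages.

Therefore $F$ and $F'$ satisfy the same second-order sentences of arity at most $c$. By \L o\'s's theorem, $k\in X^{\cU}$ if and only if $l\in X^{\cV}$.
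\end{proof}

\section{Limiting examples}\label{S.Limiting}

In this section we show that second-order spectra account for all that sentences can say about $M_n$. In particular, $\PH$ cannot be replaced by the class of computable sets in Corollary~\ref{C.ee}.

\begin{prop}\label{P.upper}
Let $\varphi$ be a sentence in the language of C*-algebras, and let $\alpha<\beta$ be rational. There is a second-order spectrum $X$ that contains every $n$ with $\varphi^{M_n}\leq\alpha$ and no $n$ with $\varphi^{M_n}\geq\beta$.
\end{prop}

\begin{proof}
Let $\e=(\beta-\alpha)/8$. Up to a uniform error of at most $\e$, we may assume that $\varphi$ is in prenex form and that its quantifiers range over the unit ball (see \cite[\S6]{BBHU}). We may also assume that its quantifier-free part is a rational piecewise linear function of norms of *-polynomials with Gaussian rational coefficients. This part is Lipschitz on the unit ball, with a constant independent of $n$.

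For a positive integer $N$, let $\Omega_n$ be the set of contractions in $M_n$ whose entries are Gaussian integers divided by $Nn$. Every contraction $x$ is within $2/N$ of $\Omega_n$, as one sees by rounding the entries of $(1-1/N)x$. So for a fixed large $N$, restricting the quantifiers to $\Omega_n$ changes the value by at most $\e$ for all $n$.

Elements of $\Omega_n$ are described by polynomially many bits. Positivity of a matrix with Gaussian rational entries is decidable in polynomial time by Gaussian elimination. Hence, in time polynomial in $n$, we can test membership in $\Omega_n$ and compute the quantifier-free part to within $\e$.

Replace $\sup$ by $\forall$ and $\inf$ by $\exists$ in the assertion that the resulting value is below $(\alpha+\beta)/2$. This defines a set $X$ with the required properties whose unary encoding is in $\PH$. It is therefore a second-order spectrum.
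\end{proof}

\begin{corollary}\label{C.converse}
If $\cU$ and $\cV$ contain the same second-order spectra, then $\prod_{\cU}M_n^{\otimes c}\equiv\prod_{\cV}M_n^{\otimes c}$ for all $c\geq1$.
\end{corollary}

\begin{proof}
Otherwise, for some $c$, some sentence $\varphi$ has value less than $\alpha$ in the first algebra and greater than $\beta$ in the second, where $\alpha<\beta$ are rational. Let $X$ be given by Proposition~\ref{P.upper}. The set $\{n:n^c\in X\}$ has its unary encoding in $\PH$, so it is a second-order spectrum. By \L o\'s's theorem it belongs to $\cU$ and not to $\cV$.
\end{proof}

\begin{prop}\label{P.computable}
There are disjoint computable sets $\{k_i:i\geq1\}$ and $\{l_i:i\geq1\}$ such that $\prod_{\cU}M_{k_i}\equiv\prod_{\cU}M_{l_i}$ for every nonprincipal ultrafilter $\cU$.
\end{prop}

\begin{proof}
Effectively enumerate the sentences $\varphi_j$ of the special form used in the proof of Proposition~\ref{P.upper}. That proof computes $\varphi_j^{M_n}$ to any given precision, uniformly in $j$ and $n$. Recursively search for $k_1<l_1<k_2<l_2<\cdots$ such that
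\[
|\varphi_j^{M_{k_i}}-\varphi_j^{M_{l_i}}|<1/i\quad\text{for all }j\leq i .
\]
Each sentence has bounded values, so by the pigeonhole principle every search terminates. Both sets are enumerated in increasing order and are therefore computable. The conclusion follows from \L o\'s's theorem and the density of the $\varphi_j$.
\end{proof}

The tracial analogues of Theorems~\ref{T1} and~\ref{T2} are false. Already the tracial ultraproducts of $M_n$ and of $M_{n+1}$ are isomorphic, although their dimensions have opposite parities. Our proof uses the operator norm to make $\langle v,u\rangle$ an exact integer.

\section{Concluding remarks}\label{S.Concluding}

A quantifier over the unit ball of $M_n$ ranges, up to a fixed error, over a set that can be described by $O(n^2)$ bits. In Theorem~\ref{T2} we simulate quantifiers over $n^{c/(c+3)}$ bits. This is the gap mentioned after Theorem~\ref{T0}.

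\begin{question}
Which sets of positive integers are defined by a single sentence in the sense of Corollary~\ref{C.sentence}? Is every second-order spectrum of arity two among them?
\end{question}

Theorem~\ref{T1} says that isomorphisms respect the arithmetic of ranks. We do not know whether anything else constrains their action on $K_0$.

\begin{question}
Let $M$ be a matrix ultraproduct. Which order automorphisms of $D(M)$ are of the form $\Phi_*$ for an automorphism $\Phi$ of $M$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AT}
V.~Alekseev and A.~Thom, \emph{On non-isomorphic universal sofic groups}, preprint, 2024.

\bibitem{BHV}
B.~Bekka, P.~de~la Harpe, and A.~Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{BBHU}
I.~Ben~Yaacov, A.~Berenstein, C.~W. Henson, and A.~Usvyatsov, \emph{Model theory for metric structures}, Model theory with applications to algebra and analysis, Vol.~2, London Math. Soc. Lecture Note Ser., vol.~350, Cambridge University Press, 2008, pp.~315--427.

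\bibitem{DT}
B.~De~Bondt and A.~Thom, \emph{Trace-norm rigidity for reduced products of unitary groups and matrix algebras}, preprint, arXiv:2607.19556, 2026.

\bibitem{EJ}
M.~Ershov and A.~Jaikin-Zapirain, \emph{Property (T) for noncommutative universal lattices}, Invent. Math. \textbf{179} (2010), 303--347.

\bibitem{Fa1}
I.~Farah, \emph{The Calkin algebra, Kazhdan's property (T), and strongly self-absorbing C*-algebras}, Proc. London Math. Soc. \textbf{127} (2023), arXiv:2208.12301.

\bibitem{Fa2}
I.~Farah, \emph{Automorphisms of the Calkin algebra preserve the Fredholm index}, preprint, arXiv:2612.19007, 2026.

\bibitem{FHS}
I.~Farah, B.~Hart, and D.~Sherman, \emph{Model theory of operator algebras III: elementary equivalence and II$_1$ factors}, Bull. London Math. Soc. \textbf{46} (2014), 609--628.

\bibitem{FS}
I.~Farah and G.~Szab\'o, \emph{Coronas and strongly self-absorbing C*-algebras}, preprint, arXiv:2411.02274, 2024.

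\bibitem{Gh1}
S.~Ghasemi, \emph{Isomorphisms of quotients of FDD-algebras}, Israel J. Math. \textbf{209} (2015), 825--854.

\bibitem{Gh2}
S.~Ghasemi, \emph{Reduced products of metric structures: a metric Feferman--Vaught theorem}, J. Symb. Log. \textbf{81} (2016), 856--875.

\bibitem{Ha}
S.~Hardy, \emph{Pseudocompact C*-algebras}, preprint, 2016.

\bibitem{Im}
N.~Immerman, \emph{Descriptive complexity}, Springer, New York, 1999.

\bibitem{Ka}
M.~Kassabov, \emph{Universal lattices and unbounded rank expanders}, Invent. Math. \textbf{170} (2007), 297--326.

\bibitem{MV}
P.~McKenney and A.~Vignati, \emph{Forcing axioms and coronas of C*-algebras}, J. Math. Log. \textbf{21} (2021), 2150006.

\bibitem{Ne}
V.~Nekrashevych, \emph{Self-similar groups}, Math. Surveys Monogr., vol.~117, Amer. Math. Soc., 2005.

\bibitem{PS}
R.~T. Powers and E.~St\o rmer, \emph{Free states of the canonical anticommutation relations}, Comm. Math. Phys. \textbf{16} (1970), 1--33.

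\bibitem{St}
L.~J. Stockmeyer, \emph{The polynomial-time hierarchy}, Theoret. Comput. Sci. \textbf{3} (1976), 1--22.

\bibitem{Wa}
S.~Wassermann, \emph{C*-algebras associated with groups with Kazhdan's property T}, Ann. of Math. (2) \textbf{134} (1991), 423--431.

\end{thebibliography}
\end{document}
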